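\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}

\begin{center}
{\bf\large LOCAL INDICATORS AND MONGE-AMP\`ERE\\[4pt]
MEASURES ON ANALYTIC SETS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip0.7cm

{\small {\sc Abstract.} - A finite measure on a smooth complex hypersurface is a Monge-Amp\`ere measure if and only if it is carried by a pluripolar subset of the hypersurface. In codimension two or more, every finite measure is a Monge-Amp\`ere measure. This yields necessary and sufficient conditions for existence and for uniqueness in the Dirichlet problem with prescribed local indicators, when the pluripolar part of the measure lies on countably many analytic sets.}

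\section{Introduction}

Let $\Omega$ be a bounded hyperconvex domain in $\C^n$, $n\ge2$, and let $dd^c$ be normalized by $(dd^c\log|x|)^n=\delta_0$. We start with the problem and what is known about it.

\medskip
$a)$. The local indicator of a plurisubharmonic function $u$ at a point $x$, introduced by P.~Lelong and A.~Rashkovskii \cite{LR}, is
$$
\Psi_{u,x}(y)=\lim_{R\to+\infty}\frac1{(2\pi)^nR}\int_{[0,2\pi]^n}u\big(x_k+|y_k|^Re^{i\theta_k}\big)\,d\theta .
$$
It is a nonpositive circled plurisubharmonic function in the unit polydisk $\D^n$, positively homogeneous in the variables $\log|y_k|$. Such functions are called indicators. Let $\Phi$ be a system of $N\ge0$ distinct points $x^m\in\Omega$ and indicators $\Psi_m$, locally bounded off the origin. Then $(dd^c\Psi_m)^n=\tau_m\delta_0$, and one puts $T_\Phi=\sum\tau_m\delta_{x^m}$. By \cite{LR}, a function that has these indicators and is locally bounded elsewhere satisfies $(dd^cu)^n\ge T_\Phi$. Exactly one such function vanishes on $\partial\Omega$ and gives equality.

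\medskip
$b)$. Cegrell's class $\cF(\Omega)$ of functions with finite Monge-Amp\`ere mass and zero boundary values \cite{Ce2} allows one to pose the problem
\begin{equation}\label{eq:D}
u\in\cF(\Omega),\qquad (dd^cu)^n=\mu,\qquad \Psi_{u,x^m}=\Psi_m,\quad 1\le m\le N,
\end{equation}
for any finite positive measure $\mu$. The difficulty lies in the part $\mu^s$ of $\mu$ carried by a pluripolar set. The equation alone is solvable if $\mu^s=0$ \cite{Ce2}, and more generally if it has a subsolution \cite{ACCP}. This covers the measures with discrete $\mu^s$ treated in \cite{Ze}, \cite{Xi}, and an atomless example is given in \cite{ACCP}. Green functions with general isolated singularities were constructed in \cite{Ra}. Uniqueness is known among functions with comparable singularities \cite{ACLR}, \cite{DP}. Recently L.~Li and M.~Xia \cite{LX} found a function with Monge-Amp\`ere measure $\delta_0$ and zero indicator.

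\medskip
$c)$. P.~\AA hag, U.~Cegrell and H.H.~Pham \cite{ACP} asked which measures on a smooth subvariety are Monge-Amp\`ere measures, and proved nonexistence under additional conditions. Theirs is the work closest to the present one. The same question, with prescribed singularities, is part of Problem~1 in \cite{AIM}; see also the open problems in \cite{ACLR}.

\medskip
Here we answer this question in the class $\cF(\Omega)$. Suppose that $\mu^s$ is carried by countably many local analytic sets. We prove in Theorem~\ref{theo:main} that {\it problem (\ref{eq:D}) is solvable if and only if $\mu\ge T_\Phi$ and the restriction of $\mu$ to each smooth complex hypersurface is carried by a pluripolar subset of that hypersurface. The solution is then unique if $\mu^s=T_\Phi$, and otherwise there are infinitely many solutions.} The case treated in \cite{LR} is $\mu=T_\Phi$.

For example, the area measure of a compact disk in a complex line is not a Monge-Amp\`ere measure in $\C^2$, but it is one in $\C^n$ for every $n\ge3$. Without the hypothesis on $\mu^s$ we obtain necessary conditions only; the full range of the operator is not determined here.

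Section 2 lists the results we quote. Necessity is proved in Section 3, and solutions are constructed in Section 4. The construction is an iteration in the spirit of convex integration. It uses Poletsky's disks \cite{Po} and a random covering in many small rounds, a device known in combinatorics from \cite{Ro}. The example of \cite{LX} enters only in Section 5, to adjust the indicators at the atoms of $\mu$.

\section{Cegrell classes and envelopes}

In this section the dimension $n$ is arbitrary. We write $\MA(u)$ for the top power of $dd^cu$, $\|\sigma\|$ for the total variation of a measure, and $PSH_-$ for the nonpositive plurisubharmonic functions $\not\equiv-\infty$. For positive measures on $\Omega$,
$$
\mu\preceq\nu\quad\mbox{means}\quad\int h\,d\mu\le\int h\,d\nu\ \mbox{ for all bounded }h\in PSH_-(\Omega).
$$
This implies $\|\nu\|\le\|\mu\|$.

The class $\cE_0(\Omega)$ consists of the bounded functions of $PSH_-(\Omega)$ that tend to $0$ at $\partial\Omega$ and have finite total mass. Their decreasing limits with bounded masses form $\cF(\Omega)$. The functions of $PSH_-(\Omega)$ that agree near each compact set with an element of $\cF(\Omega)$ form $\cE(\Omega)$. Each class is a convex cone and contains all majorants in $PSH_-$ of its elements \cite{Ce2}. Membership in $\cE$ is a local property and implies $|u|^{n-2}|\nabla u|^2\in L^1_{loc}$ for $n\ge2$ \cite{Bl3}. Every $u\in PSH_-(\Omega)$ is a decreasing limit of smooth functions from $\cE_0(\Omega)$ \cite{Ce3}. We also use the following facts.

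\medskip
(A) \cite{Ce2}, \cite{Bl1}. For $u,v\in\cF$ we have $\MA(u+v)\ge\MA(u)+\MA(v)$,
$$
\|\MA(u+v)\|^{1/n}\le\|\MA(u)\|^{1/n}+\|\MA(v)\|^{1/n},\qquad \|u\|_{L^n}^n\le C_\Omega\|\MA(u)\|,
$$
and $u\le v$ implies $\MA(u)\preceq\MA(v)$. A decreasing sequence in $\cF$ with bounded masses has its limit in $\cF$, and $\MA$ is continuous along monotone sequences in $\cF$.

\medskip
(B) \cite[Section 5]{Ce2}. A finite measure $\nu$ with $\nu^s=0$ is absolutely continuous with respect to some $\MA(\psi)$, $\psi\in\cE_0$. It is the Monge-Amp\`ere measure of a unique function $U(\nu)\in\cF$, and $v\le U(\nu)$ for every $v\in\cE$ with $\MA(v)\ge\nu$. On a closed ball, $U(\nu)$ is continuous if $\nu$ has a continuous density \cite{BT1}. It is smooth and strictly plurisubharmonic if the density is smooth and positive \cite{CKNS}.

\medskip
(C) \cite{BT2}, \cite{NP}. If $u\in\cE$ and $v\in PSH_-$, then $\MA(\max\{u,v\})$ equals $\MA(u)$ on $\{u>v\}$ and majorizes it on $\{u\ge v,\ u>-\infty\}$. In particular, $\MA(u)^s$ is carried by $\{u=-\infty\}$, and for bounded $u\le v$ we have $\MA(u)\le\MA(v)$ on $\{u=v\}$. The last inequality also holds for $(dd^c\,\cdot\,)^{n-1}\wedge dd^ch$ with $h$ smooth and plurisubharmonic.

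\medskip
(D) \cite[Lemma 4.1, Theorems 3.6 and 4.14]{ACCP}. If $u\le v$ in $\cE$, then $\MA(u)^s\ge\MA(v)^s$. If $u\le v$ in $\cF$ and $\MA(u)=\MA(v)$, then $u=v$. A compactly supported positive measure majorized by $\MA(v)$, $v\in\cE$, equals $\MA(u)$ for some $u\in\cF$.

\medskip
(E) \cite[Theorem 5.5]{Ce2}, \cite{Ce1}. For $\phi,q,\psi\in\cE_0$, with $E(\psi)=\int-\psi\,\MA(\psi)$,
\begin{align}
\int-q\,dd^c\phi\wedge(dd^c\psi)^{n-1}&\le\Big(\int-\phi\,\MA(q)\Big)^{\frac1n}\Big(\int-\phi\,\MA(\psi)\Big)^{\frac{n-1}n},\label{eq:H1}\\
\int-q\,\MA(\psi)&\le E(q)^{\frac1{n+1}}E(\psi)^{\frac n{n+1}}.\label{eq:H2}
\end{align}
In (\ref{eq:H1}) we have exchanged $q$ and $\phi$ on the left by integration by parts.

\medskip
(F) For a bounded continuous $f$ on $\Omega$, let $P_\Omega f$ be its largest plurisubharmonic minorant. Then $\MA(P_\Omega f)$ is carried by $\{P_\Omega f=f\}$ \cite{BT1}. By a {\it disk} we mean a map $\gamma$ into $\C^n$, holomorphic near $\overline\D$, with $\gamma(0)=0$. Let $\sigma_\gamma$ be the image under $\gamma$ of the normalized arc length of $\partial\D$. By \cite{Po}, $P_\Omega f(x)$ is the infimum of $\int f(x+y)\,d\sigma_\gamma(y)$ over the disks with $x+\gamma(\overline\D)\subset\Omega$.

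\medskip
(G) \cite{DT}. If $\omega$ is a K\"ahler form on a compact manifold and $\varphi\le0$ is a bounded $\omega$-plurisubharmonic function, then $(\omega+dd^c\varphi)^n=\omega^n$ on $\{\varphi=0\}$.

\section{Monge-Amp\`ere mass on a hypersurface}

From now on $n\ge2$. We put $p=n-1$, write points of $\C^n$ as $(z,w)\in\C^p\times\C$, and identify $H=\{w=0\}$ with $\C^p$.

\begin{theo}\label{theo:sing}
Let $u\in\cE(\Omega)$, and let $\phi,\psi$ be plurisubharmonic in $\Omega$, with $\phi\not\equiv-\infty$ and $\psi$ locally bounded. Then the measures $\MA(u)^s$ and $dd^c\phi\wedge(dd^c\psi)^{n-1}$ are mutually singular.
\end{theo}

{\it Proof.} Otherwise they have a common minorant $\mu\ne0$ with compact support in a ball $B=\{|x-x^0|<r\}\Subset\Omega$. We work in $B$ and assume $\phi<0$ there. Replace $\psi$ by $\max\{\psi-C,\,A(|x-x^0|^2-r^2)\}$, with $C$ and then $A$ large. This does not change $dd^c\psi$ near $\supp\mu$. Now $\psi\in\cE_0(B)$, and $I=\int_B-\phi\,\MA(\psi)$ is finite by the Chern-Levine-Nirenberg inequality. By (D) we may assume that $u\in\cF(B)$ and $\MA(u)=\mu$.

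Let $u_t=\max\{u,-t\}$ and $\mu_t=\MA(u_t)$. By (C), $\mu_t$ is carried by $\{u\le-t\}$. Put $s=t^{3/2}$ and let $\alpha_t$ be the restriction of $\mu_t$ to $\{\phi\ge-s\}$.

Take a compact set $K\subset\{u\le-t,\ \phi\ge-s\}$ and its regularized relative extremal function $q\in\cE_0(B)$. Then $\MA(q)$ is carried by $K$, and $q=-1$ on $K$ outside a pluripolar set. Since $q\ge u/t$, we have $\|\MA(q)\|\le t^{-n}\|\mu\|$. Inequality (\ref{eq:H1}) extends to our $\phi$ by decreasing approximation, because $-q$ is nonnegative and lower semicontinuous. As $\mu\preceq\mu_t$, we get
$$
\mu_t(K)\le\int-q\,d\mu_t\le\int-q\,d\mu\le\int-q\,dd^c\phi\wedge(dd^c\psi)^{n-1}\le\big(st^{-n}\|\mu\|\big)^{\frac1n}I^{\frac{n-1}n}.
$$
Since $n\ge2$, it follows that $\|\alpha_t\|\to0$ as $t\to\infty$. By (A), $U(\alpha_t)\to0$ in $L^1$.

Let $v=U(\mu_t-\alpha_t)$. By (B), $v\ge u_t\ge-t$. So $v>t\phi/s$ on the set $\{\phi<-s\}$, which carries $\MA(v)$. By (C) and (B), $\max\{v,t\phi/s\}\le v$. One more application of (B) gives
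$$
u_t\ge v+U(\alpha_t)\ge t^{-1/2}\phi+U(\alpha_t).
$$
Letting $t\to\infty$ we find $u=0$, contrary to $\mu\ne0$. This proves the theorem.

\begin{cor}\label{cor:nec}
Let $u\in\cE(\Omega)$ and let $Z\subset\Omega$ be a locally closed smooth complex hypersurface. Then $\one_Z\MA(u)$ is carried by a (locally) pluripolar subset of the manifold $Z$.
\end{cor}

{\it Proof.} The statement is local, so let $Z=H$. By (B) in dimension $p$, the part of $\one_H\MA(u)$ that vanishes on the pluripolar subsets of $H$ is locally absolutely continuous with respect to $dd^c\log|w|\wedge(dd^c\psi(z))^p$ for a bounded $\psi$. This part is majorized by $\MA(u)^s$, so it is zero by Theorem~\ref{theo:sing}.

\section{Cells and their shadows}

We now prove the converse in the domain $\Delta=\{|z|<1,\ |w|<1\}$.

\begin{theo}\label{theo:exist}
Let $\mu$ be a finite positive measure with compact support in $\Delta\cap H$, carried by a pluripolar subset of $H$. Then $\mu=\MA(u)$ for some $u\in\cF(\Delta)$.
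\end{theo}

We need a product formula (cf. \cite{Bl2}). Let $B\subset\C^p$ be a ball, let $\psi\in\cE_0(B)$ be continuous, and let $b>0$. Then $F=\max\{\psi(z),b\log|\zeta|\}$ belongs to $\cE_0(B\times\D)$ and
\begin{equation}\label{eq:prod}
\int f\,\MA(F)=\frac b{2\pi}\int_B\int_0^{2\pi}f\big(z,e^{\psi(z)/b+i\vartheta}\big)\,d\vartheta\;\MA(\psi)(z).
\end{equation}
Indeed, let $\psi$ be smooth, put $y=b\log|\zeta|-\psi$, and let $\chi$ be a smooth convex function equal to $\max\{y,0\}$ outside a short interval around $0$. Then
$$
\MA(\psi+\chi(y))=nb^2(1-\chi')^p\chi''\,d\log|\zeta|\wedge d^c\log|\zeta|\wedge(dd^c\psi)^p .
$$
As $\int n(1-\chi')^p\chi''\,dy=1$, formula (\ref{eq:prod}) follows by uniform approximation.

This already gives the case $n=2$, by a known construction (cf. \cite{ACCP}, \cite{ACP}). Let continuous $\psi_j\in\cE_0(\D)$ decrease to the Green potential of $\mu$, which is $-\infty$ $\mu$-almost everywhere. Then $dd^c\psi_j\to\mu$ and $\|dd^c\psi_j\|\le\|\mu\|$. For each $t$ the open sets $\{\psi_j<-t\}$ increase to a set of full $\mu$-measure. So (\ref{eq:prod}) gives $\MA(\max\{\psi_j,\log|w|\})\to\mu$, and (A) applies.

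\medskip
For the rest of the section $n\ge3$ and $\|\mu\|=1$. The plan is to push a smooth function $V$ down by many thin obstacles whose Monge-Amp\`ere measures add up to nearly $\mu$. Each obstacle removes from $\MA(V)$ almost as much mass as it brings. We arrange for nearly all of $\MA(V)$ to be removed, and then iterate.

The pluripolarity of $\mu$ in $H$ is used only in the following statement.

\begin{prop}\label{prop:depth}
Let $B=\{|z|<\ell\}\subset\C^p$, $a>0$ and $R>1$. There is $\rho\in(0,\ell)$ with the following property. If a finite measure $\mu_0\neq0$ is carried by a pluripolar subset of $\{|z|\le\rho\}$, then there are a measure $0\ne\mu'\le\mu_0$ and a continuous $\psi\in\cE_0(B)$ such that
$$
\psi\ge\max\{a\log(|z|/\ell),-R\},\qquad\mu'\preceq\MA(\psi),
$$
$$
\MA(\psi)(\{\psi=-R\})\ge(1-1/R)\|\mu'\|.
$$
\end{prop}

{\it Proof.} Put $\eta=1/(3R)$ and $T=8\cdot4^pR$. Take $\rho<\ell/4$ with $a\log(2\rho/\ell)<-T/\eta$. For $r\le\rho$, let $k_r$ be a continuous radial probability density supported in $\{|z|\le r\}$ and at most twice the uniform density of that ball. For $0\le\alpha\le\mu_0$ put $\phi_\alpha=U(\alpha*k_r)$.

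Let $K$ be a compact pluripolar subset of $\{|z|\le\rho\}$ with $\mu_0(K)>0$, and let $q_r$ be the relative extremal function of its closed $r$-neighbourhood. Then $E(q_r)\to0$ as $r\to0$. By (\ref{eq:H2}) in dimension $p$,
$$
\mu_0(K)\le E(q_r)^{1/n}E(\phi_{\mu_0})^{p/n},
$$
so $E(\phi_{\mu_0})\to\infty$. Fix $r$ such that
$$
\kappa^*=\sup\{E(\phi_\alpha)/\|\alpha\|:\ 0\ne\alpha\le\mu_0\}\ge2T.
$$
The supremum is finite since $\phi_\alpha\ge\phi_{\mu_0}$. Choose $\alpha$ with $\kappa=E(\phi_\alpha)/\|\alpha\|\ge\kappa^*/(1+\eta)$; then $\kappa\ge T$.

Let $\alpha'$ be the restriction of $\alpha$ to $\{\phi_\alpha*k_r\le-\kappa/4\}$, and write $\|\alpha'\|=(1-t)\|\alpha\|$. By (\ref{eq:H2}),
$$
\kappa\|\alpha\|=\int-\phi_\alpha*k_r\,d\alpha\le\frac{t\kappa}4\|\alpha\|+E(\phi_\alpha)^{1/n}E(\phi_{\alpha'})^{p/n}.
$$
Since $E(\phi_{\alpha'})\le(1+\eta)\kappa\|\alpha'\|$, this gives
$$
1\le\frac t4+\big[(1+\eta)(1-t)\big]^{p/n}\le\frac t4+1+\frac pn(\eta-t).
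$$
As $p/n\ge1/2$, we conclude that $t\le2\eta$.

If $|x|\le\rho$ and $|y-x|\le r$, the mean value inequality on the ball of radius $2r$ about $y$ gives $|\phi_\alpha*k_r(x)|\le2\cdot4^p|\phi_\alpha(y)|$. Hence $\phi_\alpha\le-\kappa R/T$ almost everywhere for $\alpha'*k_r$. By Chebyshev's inequality, the set $\{\phi_\alpha\le-\kappa/\eta\}$ has $\alpha*k_r$-measure at most $\eta\|\alpha\|$.

Put $\mu'=(T/\kappa)^p\alpha$ and $\phi=\phi_{\mu'}=(T/\kappa)\phi_\alpha$. Then $-T/\eta<\phi\le-R$ on a subset of $\{|z|\le2\rho\}$ of $\MA(\phi)$-measure at least $(1-3\eta)\|\mu'\|$. Near this subset, $\psi_1=\max\{\phi,a\log(|z|/\ell)\}$ equals $\phi$.

Take $\psi=\max\{\psi_1,-R\}$. The measures $\MA(\psi)$ and $\MA(\psi_1)$ agree on $\{\psi_1>-R\}$ and have the same total mass. This gives the last inequality of the statement. Finally, $\mu'\preceq\mu'*k_r\preceq\MA(\psi)$ by (A), which completes the proof.

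\medskip
Let $\B$ be the ball of radius $2$ about the origin of $\C^n$, and let $G=\{|z|+|w|<1\}$. We denote by $\|\sigma\|_*$ the supremum of $|\int f\,d\sigma|$ over the $1$-Lipschitz functions with $|f|\le1$. This norm metrizes weak convergence of positive measures on $\overline\B$.

\medskip
{\bf Definition.} A {\it cell} consists of a hyperconvex domain $Y\Subset G$, a continuous function $F\in\cE_0(Y)$, and a measure $\mu'\ne0$ on $Y\cap H$ such that $\mu'\preceq\MA(F)$ in $Y$. We call $\mu'$ the {\it charge}. The {\it shadow} of the cell on a continuous plurisubharmonic function $V$ is the open set
$$
S(V,F)=\{P_Y(\min\{V,F\})<V\}\subset Y.
$$
Thus every plurisubharmonic function below both $V$ and $F$ is strictly below $V$ on the shadow.

\begin{prop}\label{prop:cell}
Let $V\le-1$ be smooth and strictly plurisubharmonic on $\overline\B$, and let $\eta>0$. Let $0\ne\mu_0\le\mu$, and let $\gamma$ be a disk with $\supp\mu_0+\gamma(\overline\D)\subset G$. Then there is a cell with charge $\mu'\le\mu_0$ such that, for $M=\|\mu'\|$ and $\lambda=\one_{S(V,F)}\MA(V)$,
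$$
\|\lambda\|\le M,\qquad\|\MA(F)-\mu'\|_*\le\eta M,\qquad\|\lambda-\mu'*\sigma_\gamma\|_*\le\eta M.
$$
\end{prop}

{\it Proof.} Fix $x\in\supp\mu_0$ and $C$ with $V\ge-C$. Let $b>C$ be large and $\eps>0$ small, and put $R=b^2$.

\smallskip
{\it The domain.} Let $\chi$ be the convolution of $\min\{t+2,0\}$ with a smooth even probability density that is positive exactly on $(-1,1)$. Then $\chi(t)\le\min\{t+2,0\}$, with equality outside $(-3,-1)$, and $\chi(t)<0$ for $t<-1$. For an integer $k\ge2b$ put
$$
g(\zeta)=\frac{2b}k\,\chi(k\log|\zeta|),\qquad\Gamma(\zeta)=x+\gamma(\zeta)+\eps\zeta^ke_n+\zeta\xi,
$$
where $e_n=(0,\ldots,0,1)$ and $|\xi|\le\eps$. We have $dd^cg=2b\,\delta_0+\beta$, where $\beta$ is a smooth form of size $O(bk)$ supported in the annulus $e^{-3/k}\le|\zeta|\le e^{-1/k}$. On this annulus $|\Gamma'|\ge\eps ke^{-3}-O(1)$. So we can fix $k$, independently of $\xi$, such that
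\begin{equation}\label{eq:area}
\Gamma^*dd^cV+\beta>0
\end{equation}
there.

The difference quotients of $\gamma+\eps\zeta^ke_n$, derivatives included, form a holomorphic image of a domain in $\C^2$. Since $n\ge3$, this image has measure zero. Hence for almost every $\xi$ the map $\Gamma$ is an injective immersion near $\overline\D$ with $\Gamma'(0)\notin H$. Fix such a $\xi$. Then (\ref{eq:area}) holds on all of $\overline\D$.

Holomorphic vector bundles over a disk are trivial, so there is a holomorphic $n\times p$ matrix $J(\zeta)$ with $\det(J,\Gamma')\ne0$ near $\overline\D$. We can arrange that $J(0)z=(z,0)$. For small $\ell$, the map
$$
\pi(z,\zeta)=\Gamma(\zeta)+J(\zeta)z
$$
embeds a neighbourhood of the closure of $\{|z|<\ell\}\times\D$, and on this product
\begin{equation}\label{eq:close}
|\pi(z,\zeta)-x-\gamma(\zeta)|\le3\eps.
\end{equation}
Let $Y$ be the image of the product; $Y\Subset G$ if $\eps$ is small. We use $(z,\zeta)$ as coordinates on $Y$. Note that $\pi(z,0)=x+(z,0)$.

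\smallskip
{\it A barrier.} Take a smooth function $g_1(\zeta)$ with $0\le g_1\le-g$ and $g_1>0$ where $g<0$. At a point $(0,\zeta)$ consider the form
$$
dd^cV+\beta+A\,dd^c(g_1|z|^2)=dd^cV+\beta+Ag_1\,dd^c|z|^2 .
$$
If $g(\zeta)=0$, it is positive definite because $\beta(\zeta)=0$. If $g(\zeta)<0$, it is positive definite for large $A$ by (\ref{eq:area}). By compactness one $A$ serves for all $\zeta\in\overline\D$.

Decrease $\ell$ so that the form on the left is positive on $Y$ and $A\ell^2\le1/2$. Put $\Theta_1=g+Ag_1|z|^2$. Then $V+\Theta_1$ is plurisubharmonic, and $\Theta_1\le g/2\le b\log|\zeta|+1$. Next take $a\in(0,1/2)$ so small that $V+\Theta_2$ is plurisubharmonic for $\Theta_2=a\chi(\log(|z|/\ell))$. The function $\underline v=V+\max\{\Theta_1,\Theta_2\}$ equals $V$ outside a compact subset of $Y$. Since $V\le-1$, it satisfies
\begin{equation}\label{eq:barrier}
\underline v\le V,\qquad\underline v\le\max\{a\log(|z|/\ell),\,b\log|\zeta|\}.
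\end{equation}

\smallskip
{\it The cell.} Apply Proposition~\ref{prop:depth} to the restriction of $\mu_0/b$ to $\{|z|\le\rho,\ \zeta=0\}$. Denote the resulting measure by $\mu'/b$, and put
$$
F=\max\{\psi(z),b\log|\zeta|\},\qquad X=\{F=-R\}=\{\psi=-R\}\times\{|\zeta|\le e^{-b}\}.
$$
By (\ref{eq:prod}) and the mean value inequality, $\mu'\preceq\MA(F)$, so we have a cell. Moreover, $\MA(F)$ is carried by $\{|\zeta|\ge e^{-b}\}$, and
\begin{equation}\label{eq:core}
(1-1/R)M\le\MA(F)(X)\le\|\MA(F)\|\le M.
\end{equation}

\smallskip
{\it The shadow.} Let $v=P_Y(\min\{V,F\})$, $S=\{v<V\}$ and $\alpha=\one_S\MA(v)$. By (\ref{eq:barrier}), $v\ge\underline v$, so $S\Subset Y$. The restriction of $dd^cV$ to $G$ extends to a K\"ahler form on $\mathbb P^n$: take a regularized maximum of $V$ and a large multiple of $\log\frac{1+|x|^2}3$. Applying (G) to $v-V$, extended by zero, we get $\MA(v)-\MA(V)=\alpha-\lambda$. Hence, for every smooth $h$,
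\begin{equation}\label{eq:stokes}
\int h\,d(\lambda-\alpha)=\int(V-v)\,dd^ch\wedge\sum_{j=0}^p(dd^cv)^j\wedge(dd^cV)^{p-j}.
\end{equation}

Put $\theta=1-C/R$. The function $\theta F-C$ lies below $V$ and $F$, and equals $F$ on $X$. So $\theta F-C\le v\le F$, with equality on $X\subset S$. By (F) and (C),
$$
\theta^n\one_X\MA(F)\le\alpha\le\MA(F).
$$
Let $C_1=nC+1$, so that $\theta^n(1-1/R)\ge1-C_1/R$. Taking $h=\zeta^j$, $j\ge0$, in (\ref{eq:stokes}) and using (\ref{eq:core}), we obtain
\begin{equation}\label{eq:mom}
\Big(1-\frac{C_1}R\Big)M\le\|\lambda\|\le M,\qquad\Big|\int\zeta^j\,d\lambda\Big|\le\Big(e^{-b}+\frac1R\Big)M\quad(j\ge1).
\end{equation}

Now let $h(\zeta)$ be smooth, radial, subharmonic, and equal to $\log|\zeta|$ for $|\zeta|\ge e^{-b}/2$. Then $\int-h\,d\alpha\le bM$. Near the support of $dd^ch$ we have $F=\psi(z)$, and on $X$ we have $V-v\ge\theta R$. Keep in (\ref{eq:stokes}) only the term $j=p$ over $X$, and use (C). This gives
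$$
\int h\,d(\lambda-\alpha)\ge\theta R\cdot\theta^p\MA(\psi)(\{\psi=-R\})\ge\Big(1-\frac{C_1}R\Big)bM.
$$
Therefore
\begin{equation}\label{eq:circle}
\int(1-|\zeta|)\,d\lambda\le\int-h\,d\lambda\le\frac{C_1M}b.
\end{equation}

By (\ref{eq:mom}) and (\ref{eq:circle}), the image of $\lambda/M$ under $\zeta$ tends weakly to the normalized arc length of $\partial\D$ as $b\to\infty$. By (\ref{eq:core}), the image of $\MA(F)/M$ tends to $\delta_0$. Both limits are uniform in the other choices made. In view of (\ref{eq:close}), the required estimates hold once $b$ is large and $\eps$ is small. This proves the proposition.

\medskip
Let $\cH$ be the set of plurisubharmonic functions on $G$ with $|h|\le1$; it is compact in $L^1(G)$. For finite positive measures put
$$
\df(\mu_0,\nu)=\sup_{h\in\cH}\Big(\int_Gh\,d\mu_0-\int_Gh\,d\nu\Big)\ge0 .
$$
This quantity is $1$-Lipschitz in $\nu$ for the total variation.

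\begin{prop}\label{prop:family}
Let $V$ be as in Proposition~\ref{prop:cell}, let $0\ne\mu_0\le\mu$, and let $\nu_0$ be a finite positive measure on $G$. There is a positive measure $\sigma$ on $\overline G$ with $\|\sigma-\nu_0\|\le\df(\mu_0,\nu_0)$ and the following property. For each $\eta>0$ there are finitely many cells $(Y_j,F_j,\mu_j)$ such that, with $\lambda_j=\one_{S(V,F_j)}\MA(V)$,
$$
\sum\mu_j\le\mu_0,\qquad\Big\|\mu_0-\sum\mu_j\Big\|\le\eta,\qquad\Big\|\sum\lambda_j-\sigma\Big\|_*\le\eta,
$$
$$
\|\lambda_j\|\le\|\mu_j\|\le\eta,\qquad\|\MA(F_j)-\mu_j\|_*\le\eta\|\mu_j\|.
$$
\end{prop}

{\it Proof.} Consider the convex set $\mathcal D$ of finite sums $\sum\alpha_i*\sigma_{\gamma_i}$, where $\alpha_i\ge0$, $\sum\alpha_i=\mu_0$ and $\supp\alpha_i+\gamma_i(\overline\D)\subset G$. Let $f\in C(\overline G)$, $|f|\le1$, and put $h=P_Gf\in\cH$. Let $\tilde h>h$ be continuous. By (F), each point of $\supp\mu_0$ has a neighbourhood and a disk $\gamma$ such that $y+\gamma(\overline\D)\subset G$ and $\int f(y+\cdot\,)\,d\sigma_\gamma<\tilde h(y)$ for $y$ in that neighbourhood. Using a partition of unity and letting $\tilde h$ decrease to $h$, we get
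$$
\inf_{\sigma\in\mathcal D}\int f\,d\sigma\le\int h\,d\mu_0\le\int f\,d\nu_0+\df(\mu_0,\nu_0).
$$
By the Hahn-Banach theorem, the weak closure of $\mathcal D$ contains a measure $\sigma$ with $\|\sigma-\nu_0\|\le\df(\mu_0,\nu_0)$.

It remains to construct the cells for one term $\alpha*\sigma_\gamma$ of an element of $\mathcal D$. Let $\eta'<1$ be small. Choose charges successively by applying Proposition~\ref{prop:cell}, with accuracy $\eta'$, to $\eta'$ times the unused part of $\alpha$. Each time take a charge whose mass is at least half the supremum of the possible masses. These masses tend to $0$. If a nonzero part of $\alpha$ were left at the end, it would supply a charge that was admissible at every step, which is impossible. So the charges add up to $\alpha$, and a large finite subfamily is as required.

\medskip
Let $\cV$ be the class of smooth strictly plurisubharmonic functions on $\overline\B$ that vanish on $\partial\B$. The shadows in Proposition~\ref{prop:family} may overlap. We separate them by random linear maps that fix $H$.

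\begin{prop}\label{prop:cover}
Let $V\in\cV$, $\nu=\MA(V)$ and $\eps>0$. There are finitely many cells with $\sum\mu_j\le\mu$ and
$$
\Big\|\sum\MA(F_j)-\mu\Big\|_*\le\eps,\qquad\nu\Big(G\setminus\bigcup S(V,F_j)\Big)\le\df(\mu,\nu)+\eps.
$$
\end{prop}

{\it Proof.} For $c\in G$, the linear map $L_c(z,w)=(z,0)+wc$ sends $G$ into itself and fixes $H$ pointwise. It tends to the identity as $c\to e_n$.

Fix $t\in(0,1)$. Put $V^+=(1+\eta_0)V-1$ and $\nu^+=\MA(V^+)$. We can choose $\eta_0>0$, and then a neighbourhood $Q$ of $e_n$, so that for $c\in Q\cap G$:
\begin{itemize}
\item[--] $L_c$ is invertible and has norm at most $2$;
\item[--] $V^+-V\circ L_c$ is negative and plurisubharmonic on $G$;
\item[--] on $L_cG$, the density of $\nu$ with respect to $(L_c)_*\nu^+$ lies in $[1-t,1+t]$.
\end{itemize}
Such a map turns a cell into a cell with the same charge, and at most doubles $\|\MA(F)-\mu'\|_*$. Moreover,
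\begin{equation}\label{eq:incl}
L_c\,S(V^+,F)\subset S(V,F\circ L_c^{-1}).
\end{equation}
Indeed, if $v$ is plurisubharmonic and lies below $V$ and $F\circ L_c^{-1}$, then $v\circ L_c+V^+-V\circ L_c$ is plurisubharmonic and lies below $V^+$ and $F$.

\smallskip
{\it One round.} Let $W\subset G$ be a Borel set, let $0<\theta\le1$, and put $d=\df(\theta\mu,\one_W\nu)$. We claim that there are finitely many cells and a Borel set $W'\subset W$ such that the shadows on $V$ cover $W\setminus W'$, and
\begin{equation}\label{eq:round1}
\sum\mu_j\le t\theta\mu,\qquad\Big\|\sum\MA(F_j)-t\theta\mu\Big\|_*\le t^2,
\end{equation}
\begin{equation}\label{eq:round2}
\df\big((1-t)\theta\mu,\one_{W'}\nu\big)\le d+(3+\|\nu\|)t^2.
\end{equation}

Put $\nu_0=t\one_W\nu$. Let $c$ be a random point with a continuous density, compactly supported in $Q\cap G$, and write $\cA\lambda=\mathbb E\,(L_c)_*\lambda$. Since $\nu_0$ is absolutely continuous, we can take $c$ so close to $e_n$ that $\|\cA\nu_0-\nu_0\|\le t^2/2$.

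Apply Proposition~\ref{prop:family} to $V^+$, $t\theta\mu$ and $\nu_0$. We get $\|\sigma-\nu_0\|\le td$, and cells with shadows $S_j=S(V^+,F_j)$ such that $\lambda=\sum\one_{S_j}\nu^+$ tends weakly to $\sigma$ as $\eta\to0$.

The map $y\mapsto\cA\delta_y$ is continuous from $\overline G\setminus H$ into $L^1(\C^n)$. So if $0\le f\le1$ is continuous and vanishes near $H$, then $\|\cA(f\lambda)-\cA(f\sigma)\|\to0$. It follows that
\begin{align*}
\limsup_{\eta\to0}\|\cA\lambda-\cA\nu_0\|&\le\|f(\sigma-\nu_0)\|+\|(1-f)\sigma\|+\|(1-f)\nu_0\|\\
&\le\|\sigma-\nu_0\|+2\|(1-f)\nu_0\|.
\end{align*}
As $\nu_0(H)=0$, we have $\|\cA\lambda-\nu_0\|\le td+t^2$ for small $\eta$.

Let $q_j(y)$ be the probability that $y\in L_cS_j$, and put $q=\sum q_j$. By the bound on the densities, $\|q\nu-\cA\lambda\|\le t\|\lambda\|\le t^2$. Hence
$$
\int_W|q-t|\,d\nu\le td+2t^2.
$$
Now move the $j$-th cell by $L_{c_j}$, where the $c_j$ are independent copies of $c$, and put $W'=W\setminus\bigcup L_{c_j}S_j$. By (\ref{eq:incl}), the shadows of the moved cells cover $W\setminus W'$. These cells satisfy (\ref{eq:round1}) if $3\eta\le t^2$.

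We have $\mathbb E\one_{W'}=\one_W\prod(1-q_j)$. The product lies between $1-q$ and $e^{-q}$, so it differs from $1-t$ by at most $|q-t|+t^2$. Thus
\begin{equation}\label{eq:mean}
\big\|(\mathbb E\one_{W'})\nu-(1-t)\one_W\nu\big\|\le td+(2+\|\nu\|)t^2.
\end{equation}

For $h\in\cH$, changing one $c_j$ changes $\int_{W'}h\,d\nu$ by at most $4\|\mu_j\|$. By orthogonality of martingale differences, the variance of this integral is at most $16\sum\|\mu_j\|^2\le16\eta$. Apply Chebyshev's inequality to a finite $t^2/3$-net of $\cH$ in $L^1(G,\nu)$. For small $\eta$ we find values $c_j$ for which $\int_{W'}h\,d\nu$ is within $t^2$ of its expectation for every $h\in\cH$. Since $\df((1-t)\theta\mu,(1-t)\one_W\nu)=(1-t)d$, inequality (\ref{eq:mean}) now gives (\ref{eq:round2}).

\smallskip
{\it Iteration.} Start with $W=G$, $\theta=1$, and perform $i=\lceil t^{-3/2}\rceil$ rounds, each time replacing $(W,\theta)$ by $(W',(1-t)\theta)$. All the cells together satisfy $\sum\mu_j\le\mu$ and
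$$
\Big\|\sum\MA(F_j)-\mu\Big\|_*\le(1-t)^i+it^2.
$$
Testing the definition of $\df$ with $h=-1$, we get for the last set $W$
$$
\nu(W)\le(1-t)^i+\df(\mu,\nu)+(3+\|\nu\|)\,it^2.
$$
Both $(1-t)^i$ and $it^2$ tend to $0$ with $t$, and the proposition follows.

\medskip
{\it Proof of Theorem~\ref{theo:exist}.} For $V\in\cV$ with $\nu=\MA(V)$, put
$$
d(V)=\df(\mu,\nu)+\nu(\B\setminus G).
$$
We show that for each $\eps>0$ there are $V_1\in\cV$ and $\varphi\in\cF(\B)$ with
\begin{equation}\label{eq:step}
\begin{gathered}
V_1+\varphi\le V,\qquad\|\MA(\varphi)\|\le d(V)+2\eps,\\
d(V_1)\le3\eps,\qquad\|\MA(V_1)-\mu\|_*\le3\eps.
\end{gathered}
\end{equation}

Take the cells of Proposition~\ref{prop:cover}, and $\eps_0>0$ with $V\le-2\eps_0$ on $G$. By decreasing approximation and Dini's theorem, there are smooth $\tilde F_j\in\cE_0(Y_j)$ with $F_j\le\tilde F_j\le F_j+\eps_0$. By (A), $\mu_j\preceq\MA(F_j)\preceq\MA(\tilde F_j)$. In particular, no mass escapes to $\partial Y_j$ in the approximation. So we may assume that the absolutely continuous measure $\nu'=\sum\MA(\tilde F_j)$ satisfies $\|\nu'-\mu\|_*\le2\eps$. For $h\in\cH$,
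$$
\int(h-1)\,d\mu\le\sum\int(h-1)\,d\mu_j\le\int(h-1)\,d\nu'.
$$
Hence $\df(\mu,\nu')\le1-\|\nu'\|\le2\eps$. Choose a measure $\nu_1$ with a smooth positive density on $\overline\B$ and $\|\nu_1-\nu'\|\le\eps$. Then $V_1=U(\nu_1)\in\cV$ satisfies the second line of (\ref{eq:step}).

Let $f(x)$ be the minimum of $V(x)$ and of the numbers $\tilde F_j(x)-\eps_0$ with $x\in Y_j$. This function is continuous, because $\tilde F_j-\eps_0>V$ near $\partial Y_j$. It lies between $V$ and a large multiple of $V$, so $V'=P_\B f$ belongs to $\cE_0(\B)$. Since $V'\le F_j$ on $Y_j$, the set $\{V'=V\}$ misses all the shadows. By (F) and (C),
$$
\MA(V')\le\one_{\{V'=V\}}\nu+\nu'\le\nu_1+\nu_2,\qquad\nu_2=\one_{\{V'=V\}}\nu+(\nu'-\nu_1)^+.
$$
The measure $\nu_2$ is absolutely continuous, and $\|\nu_2\|\le d(V)+2\eps$. With $\varphi=U(\nu_2)$, (A) and (B) give $V_1+\varphi\le V'\le V$. This proves (\ref{eq:step}).

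Start from any $V_0\in\cV$ and apply (\ref{eq:step}) with $\eps=2^{-nl}$ to pass from $V_l$ to $V_{l+1}$ and $\varphi_l$. Then $\sum\|\MA(\varphi_l)\|^{1/n}<\infty$. The functions
$$
u_l=V_l+\varphi_0+\cdots+\varphi_{l-1}
$$
decrease and have bounded masses, so they converge to some $u\in\cF(\B)$. Since $\MA(u_l)\ge\MA(V_l)\to\mu$, we have $\MA(u)\ge\mu$. As $\Delta\subset\B$, the theorem follows from (D).

\section{Dirichlet problem with indicators and singular measures}

We return to $n\ge2$ and use the following properties of indicators \cite{LR}. The map $u\mapsto\Psi_{u,x}$ is additive and increasing, and each indicator is its own indicator at $0$. We have $\Psi_{u,x}=0$ exactly when the Lelong number of $u$ at $x$ is zero. For $u\in PSH_-(\D^n)$ we have $u\le\Psi_{u,0}$. Finally, $-\Psi_{u,0}(e^{-a_1},\ldots,e^{-a_n})$ is the largest $t$ such that
\begin{equation}\label{eq:dir}
u\le t\max_k a_k^{-1}\log|y_k|\quad\mbox{on }\D^n.
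\end{equation}

\begin{prop}\label{prop:local}
a) Let $\Psi$ be an indicator, locally bounded off $0$, with $\MA(\Psi)=\tau\delta_0$, and let $c\ge\tau$. Then there is $g\in\cF(\D^n)$ with $\MA(g)=c\,\delta_0$ and $\Psi_{g,0}=\Psi$. If $c>\tau$, there are infinitely many such functions.

b) If $\mu\ne0$, there are infinitely many solutions in Theorem~\ref{theo:exist}.
\end{prop}

{\it Proof.} $a)$. By \cite{LX}, there is $v\in PSH_-(\D^n)$, locally bounded off $0$, with $\MA(v)=\delta_0$ and zero Lelong number at $0$. The mass of $\MA(\Psi+tv)$ at $0$ is a polynomial in $t$. It equals $\tau$ at $t=0$ and is at least $t^n$. So it equals $c$ for some $f=\Psi+tv$, $t\ge0$.

Let $g$ be the regularized upper envelope of the functions in $PSH_-(\D^n)$ that are at most $f+O(1)$ near $0$. Then $g\in\cF(\D^n)$ and $\MA(g)=c\,\delta_0$ \cite{Ra}. All the competing functions lie below $\Psi$. Hence $f\le g\le\Psi$ and $\Psi_{g,0}=\Psi$.

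The rotations $g(e^{i\theta_1}y_1,\ldots,e^{i\theta_n}y_n)$ have the same properties and form a connected subset of $L^1$. If this set is finite, then $g$ is circled. In that case the functions $k^{-1}g(y_1^k,\ldots,y_n^k)$ increase almost everywhere to $\Psi$, by convexity in the variables $\log|y_j|$. They all have the measure $c\,\delta_0$, so they equal $g$ by (D). Thus $g=\Psi$ and $c=\tau$.

$b)$. The map $(z,w)\mapsto(z,w^k)$ is a proper self-map of $\Delta$ of degree $k$ and is the identity on $H$. So if $u$ is a solution, then so is $u_k=k^{-1/n}u(z,w^k)$.

Suppose that $u_k=u_l$ with $\kappa=l/k>1$. The negative nonincreasing function
$$
m(s)=\sup\{u(z,w):\ |z|\le1/2,\ |w|\le e^{-s}\},\qquad s>0,
$$
then satisfies $m(\kappa s)=\kappa^{1/n}m(s)$. Hence near $0$ the function $u$ lies below a positive multiple of $v=-(-\log|w|)^{1/n}$, and $v\in\cE$ there. But $|v|^{n-2}|\nabla v|^2$ is a multiple of $|w|^{-2}(-\log|w|)^{-1}$, which is not locally integrable. So the $u_k$ are distinct.

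\begin{prop}\label{prop:glue}
Let $\mu$ be a finite positive measure on $\Omega$. Suppose that $\mu^s$ is a finite or countable sum of mutually singular measures $\mu_i=\MA(u_i)$, where $u_i\in\cF(\Delta_i)$ and the $\Delta_i\subset\Omega$ are hyperconvex. Then there is $u\in\cF(\Omega)$ with $\MA(u)=\mu$ and $u\le u_i$ on each $\Delta_i$. Moreover, if $\varphi\in\cF(\Delta_i)$, $\varphi\ge u$ and $\MA(\varphi)\le C\mu_i$ for some $C$, then $\varphi\ge u_i$.
\end{prop}

{\it Proof.} Put $\mu^r=\mu-\mu^s$ and
$$
v_k=U\Big(\mu^r+\sum_i\one_{\Delta_i}\MA(\max\{u_i,-k\})\Big).
$$
These functions have mass at most $\|\mu\|$. By (B) in $\Delta_i$, we have $v_k\le\max\{u_i,-k\}$ there. The functions $(\sup_{k\ge l}v_k)^*$ have mass at most $\|\mu\|$, and their measures majorize $\mu^r$ by (C) and (A). They decrease to a function $u\in\cF(\Omega)$ with the same two properties, and $u\le u_i$ on $\Delta_i$. By (D), $\MA(u)\ge\mu_i$ for all $i$. Mutual singularity gives $\MA(u)\ge\mu$, and the bound on the mass gives equality.

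For the last statement, let $q\in\cF(\Delta_i)$ be the largest plurisubharmonic minorant of $\min\{u_i,\varphi\}$. We have $\MA(q)\le\MA(u_i)+\MA(\varphi)$: this follows from (F) and (C) for continuous functions in $\cE_0$, and in general by decreasing approximation. So $\MA(q)\le(1+C)\mu_i$. Since $u\le q\le u_i$, (D) gives $\mu_i\le\MA(q)\le\mu^s$. As $\mu^s-\mu_i$ is singular to $\mu_i$, we get $\MA(q)=\mu_i$. By (D) again, $u_i=q\le\varphi$.

\begin{theo}\label{theo:main}
Let $\Omega\subset\C^n$, $n\ge2$, be a bounded hyperconvex domain. Let $\mu$ be a finite positive measure on $\Omega$ such that $\mu^s$ is carried by countably many analytic sets of dimension less than $n$, each defined in an open subset of $\Omega$. Then problem (\ref{eq:D}) has a solution if and only if
\begin{enumerate}
\item[1)] $\mu\ge T_\Phi$;
\item[2)] for each locally closed smooth complex hypersurface $Z\subset\Omega$, the measure $\one_Z\mu$ is carried by a pluripolar subset of $Z$.
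\end{enumerate}
In that case the solution can be chosen with zero indicator at all points other than the $x^m$. If $\mu^s=T_\Phi$, the problem has only one solution. Otherwise it has infinitely many, even with this additional property.
\end{theo}

{\it Proof.} A solution satisfies $u(x)\le\Psi_m(x-x^m)+O(1)$ near $x^m$, so 1) follows from (D), as in \cite{LR}. Condition 2) is Corollary~\ref{cor:nec}.

Assume 1) and 2). An analytic set of dimension less than $n$ is a countable union of submanifolds, each lying in a smooth hypersurface. So $\mu^s$ is a finite or countable sum of nonzero mutually singular measures $\mu_i$ of two kinds.

The first kind is the whole atom of $\mu$ at a point $x$. We take for $\Delta_i$ a small polydisk centered at $x$, identified with $\D^n$ by translation and dilation. We take $u_i$ from Proposition~\ref{prop:local}\,$a)$, with $\Psi=\Psi_m$ if $x=x^m$ and $\Psi=0$ otherwise. Condition 1) makes this possible.

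The second kind is an atomless measure with compact support in $\{w=0\}$, in a chart $\Delta_i\subset\Omega$ biholomorphic to $\Delta$. By 2), Theorem~\ref{theo:exist} supplies $u_i$.

Let $u$ be given by Proposition~\ref{prop:glue}. At an atom $x$, apply the last statement of that proposition to the right-hand sides of (\ref{eq:dir}). It shows that $u$ and $u_i$ satisfy the same inequalities (\ref{eq:dir}), so $\Psi_{u,x}=\Psi_{u_i,x}$. At any other point $\Psi_{u,x}=0$, because a positive Lelong number produces an atom. If such a point is one of the $x^m$, then $\tau_m=0$ by 1), and $\Psi_m=0$ for the same reason. Thus $u$ solves (\ref{eq:D}) and has the additional property.

By Proposition~\ref{prop:glue}, $u_i$ is the least majorant of $u$ in $\cF(\Delta_i)$ with measure $\mu_i$. So different choices of $u_i$ give different solutions. If $\mu^s\ne T_\Phi$, then Proposition~\ref{prop:local} provides infinitely many choices for some $i$.

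Finally, let $\mu^s=T_\Phi$, let $u$ and $u'$ be solutions, and put $v=\max\{u,u'\}$. As at the beginning of the proof, $\MA(v)\ge T_\Phi$. By (C), $\MA(v)\ge\mu-\mu^s$, and by (A), $\|\MA(v)\|\le\|\mu\|$. Hence $\MA(v)=\mu$, and $u=v=u'$ by (D). The proof is complete.

\begin{cor}
Every finite positive measure on an analytic subset of $\Omega$ of codimension at least two equals $(dd^cu)^n$ for some $u\in\cF(\Omega)$ whose Lelong numbers all vanish.
\end{cor}

Indeed, such a set meets each smooth hypersurface in a pluripolar subset of it, and we take $N=0$.

\medskip
{\it Remarks.}

1. For $\mu=T_\Phi$ the solution is the Green function of \cite{LR}, which is continuous off the poles. In general the solutions cannot even be locally bounded off $\supp\mu$. If $\mu$ is the length of a segment in a ball of $\C^3$, then by (C) every solution is $-\infty$ almost everywhere on the segment. It is therefore $-\infty$ on the whole complex line through the segment, inside the ball.

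2. The necessity of 1) and 2), and the uniqueness for $\mu^s=T_\Phi$, do not use the hypothesis on analytic sets. For sufficiency that hypothesis cannot be dropped. Let $\sigma$ be an atomless probability measure on a compact polar subset of $\C$, with logarithmic potential $\phi$. Restrict $dd^c\phi(w)\wedge(dd^c|z|^2)^{n-1}$ to a compact set of positive measure. The result is carried by a pluripolar set and charges no hypersurface, so it satisfies 2). By Theorem~\ref{theo:sing}, it is not the Monge-Amp\`ere measure of any function in $\cE$. We leave open the question of which measures on pluripolar sets, among those charging no analytic set, are Monge-Amp\`ere measures.

\end{document}
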